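# Mesoscopic Fluctuations of Elastic Cotunneling at an Arbitrary Distance from the Coulomb Blockade Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the statistics of the cotunneling conductance of a chaotic quantum dot without expanding in the ratio of the level spacing $\Delta$ to the distance $E$ from the Coulomb blockade peak. For the unitary ensemble, the correlation function in magnetic field is expressed exactly through a Fredholm determinant. The logarithmic singularity of the known scaling function is cut off by the level spacing, and we obtain the cutoff together with its numerical constant. The same determinant gives the correlation function of the peak heights. The distribution function is found for all $E/\Delta$ in the orthogonal and unitary ensembles. Its tail departs from the Porter-Thomas law even deep in the valley.

---

Random matrix theory has been applied to the Coulomb blockade since the early nineties, when it gave the distribution of the conductance peak heights [1]. At low temperature a peak is produced by a single level, so its dependence on magnetic field reflects the evolution of one eigenfunction. The corresponding correlation function is universal [2,3]. Its full shape, however, has been known only from simulations, and it is usually fitted by a squared Lorentzian.

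Between the peaks, the addition of an electron costs an energy $E$, and the current is carried by elastic cotunneling through about $E/\Delta$ virtual states [4]. Aleiner and Glazman [5] solved the statistical problem for $E\gg\Delta$, where the amplitude is Gaussian. They found a universal correlation function $\Lambda(\Delta B/B_c)$, with $B_c\propto\sqrt E$, and a distribution that reduces to the Porter-Thomas law in the pure ensembles. Their theory was extended to the whole valley [6], to correlations between valleys [7], and to spin-orbit scattering [8]. These works keep the leading order in $\Delta/E$, which is the parameter controlling the non-Gaussian corrections [9].

Neither description covers $E\sim\Delta$, although the measurements of Ref. [10] follow the fluctuations continuously from peak to valley. Moreover, the expansion in $\Delta/E$ is not uniform. As we will see, it fails at small and at large field differences, and at large conductances, however small $\Delta/E$ may be.

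We will obtain the correlation function in the unitary ensemble for arbitrary $E/\Delta$ and $\Delta B$, Eqs. (11)–(14), and its small-field asymptote, Eqs. (16) and (18). We will also find the correlation function of the peak heights, Eqs. (20) and (21). Finally, we will derive the distribution function and its tails, Eqs. (22)–(27). To our knowledge these results are new. The calculation uses two known tools: the correlation functions of the Harish-Chandra–Itzykson–Zuber (HCIZ) integral [11,12], and the level-counting method of Smolyarenko and Simons [13].

We adopt the model of Ref. [5]: spinless electrons in a dot with Hamiltonian $\sum_q\varepsilon_qc_q^\dagger c_q+E_c(\hat n-\mathcal N)^2$, weakly coupled to two point contacts with conductances $G_l$ and $G_r$. Energies are measured in units of $\Delta$ unless $\Delta$ is displayed.

Let $n$ label the lowest empty level, and put $x_q=\varepsilon_q-\varepsilon_n$. A virtual electron on level $q\ge n$ costs $E+x_q$. A virtual hole on level $q<n$ costs $\bar E-x_q$, where $\bar E=2E_c-E$. We take $E\le\bar E$; the other side of the valley follows by particle-hole symmetry. The lowest order in tunneling gives [5,6]

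$$
G=\frac{\hbar G_lG_r}{2\pi e^2}\,g,\qquad g=|F|^2,\qquad F=\sum_q f(x_q)\,u_q^*v_q, \tag{1}
$$

$$
f(x)=\begin{cases}1/(x+E),&x\ge0,\\ 1/(x-\bar E),&x<0.\end{cases} \tag{2}
$$

Here $u_q$ and $v_q$ are the wave functions at the two contacts, normalized to unit variance. Reference [5] retains one channel only, which corresponds to $\bar E=\infty$.

Below the Thouless energy $E_T$, the one-electron Hamiltonian $H$ is a Gaussian random matrix of size $M\to\infty$, with $\langle|H_{ij}|^2\rangle=\sigma^2=M/\pi^2$. Then $F=u^\dagger Av$ with $A=f(H-\varepsilon_n)$. By the invariance of the ensemble, $u$ and $v$ may be taken as Gaussian vectors independent of each other and of $H$. They are complex in the unitary ensemble ($\beta=2$), and real in the orthogonal ensemble ($\beta=1$) and in the crossover between the two. Averages include the average over the peak number $n$, so the $x_q$ form a random matrix spectrum conditioned to have a level at the origin.

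Averaging over $u$ and $v$ replaces $g$ by $S=\operatorname{Tr}A^2$. Therefore

$$
\langle g\rangle=\frac1{E^2}+\int_{-\infty}^{\infty}dx\,R_2(0,x)f^2(x), \tag{3}
$$

where $R_m$ are the $m$-level correlation functions [14]. With the function $R_2$ of Ref. [15], Eq. (3) holds at any magnetic field. For $\beta=2$ one has $R_m=\det s(x_i-x_j)$, with $s(x)=\sin(\pi x)/\pi x$.

We turn to the correlation function

$$
C(\Delta B)=\frac{\langle gg'\rangle-\langle g\rangle^2}{\operatorname{var}g}
$$

in the unitary ensemble. Primes refer to the field $B+\Delta B$. The electron number and the distance $E$ from the peak are the same at both fields; that is, the gate voltage follows the moving peak. The matrices $H$ and $H'$ are jointly Gaussian [6], with weight

$$
\exp\left[-\frac{\operatorname{Tr}(H^2+H'^2-2cHH')}{2\sigma^2(1-c^2)}\right].
$$

As $M\to\infty$ we keep $\tau=\sigma^2(1-c^2)/c$ fixed, so that $\langle|H'_{ij}-H_{ij}|^2\rangle\to\tau$. The decay rate of the diffuson is $\Omega=\pi\tau$. Comparison with Ref. [5] gives

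$$
\tau=\frac{E}{\pi\Delta}\left(\frac{\Delta B}{B_c}\right)^2,\qquad B_c=\frac{\Phi_0}{S_d}\sqrt{\frac{E}{E_T}}, \tag{4}
$$

where $S_d$ is the area of the dot and $\Phi_0$ is the flux quantum. Note that $\tau$ does not depend on $E$.

The average of $gg'$ over $v$ equals $(u^\dagger A^2u)(u^\dagger A'^2u)+|u^\dagger AA'u|^2$. Averaging over $u$, we find

$$
\langle gg'\rangle=\left\langle SS'+2\operatorname{Tr}A^2A'^2+(\operatorname{Tr}AA')^2\right\rangle. \tag{5}
$$

In particular, $\operatorname{var}g=2\langle S^2\rangle-\langle S\rangle^2+2\langle\operatorname{Tr}A^4\rangle$, which involves only $R_2$ and $R_3$. At $\tau\neq0$ the traces depend also on the overlaps $U_{ij}=\langle\psi_i|\psi'_j\rangle$. We average first over $U$ and then over the two spectra.

Put $y_j=\varepsilon'_j-\varepsilon'_n$, $X=\operatorname{diag}(x_i)$ and $Y=\operatorname{diag}(y_j)$. At fixed spectra, $U$ has the HCIZ weight $\exp(\operatorname{Tr}XUYU^\dagger/\tau)$. For $k=1,2$ we introduce

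$$
Q_k=\operatorname{Tr}\frac1{X-i\eta_k}U\frac1{Y-i\eta_k'}U^\dagger,\qquad a_k=\frac1{x-i\eta_k},\qquad b_k=\frac1{y-i\eta'_k},
$$

and $\Pi=a_1a_2b_1b_2$. We need the following result of Eynard and Prats Ferrer (Ref. [12], Secs. 4 and 5, with their $R=2$ and $\gamma=-1/\tau$):

$$
\big\langle(1-\tau Q_1)(1-\tau Q_2)\big\rangle_U=\frac{\sum_P(-1)^P\left[\prod_ie^{x_iy_{P(i)}/\tau}\mathcal M(x_i,y_{P(i)})\right]_{11}}{\det e^{x_iy_j/\tau}}, \tag{6}
$$

$$
\mathcal M(x,y)=\begin{pmatrix}(1-\tau a_1b_1)(1-\tau a_2b_2)&\tau^2\Pi\\ \tau^2\Pi&(1-\tau a_1b_2)(1-\tau a_2b_1)\end{pmatrix}.
$$

The sum runs over permutations of the $M$ levels.

Since $(a_1-a_2)(b_1-b_2)=-(\eta_1-\eta_2)(\eta_1'-\eta_2')\Pi$, the traceless part of $\mathcal M$ is $\tau^2\Pi(\zeta\sigma_z+\sigma_x)$. Here $\sigma_{x,z}$ are Pauli matrices and

$$
\zeta=(\eta_1-\eta_2)(\eta_1'-\eta_2')/2\tau .
$$

The eigenvectors of $\mathcal M$ thus do not depend on $x$ and $y$. (An analogous diagonalization occurs for the overlaps of Ginibre matrices [16].) The eigenvalues, and their weights in the $11$ element, are

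$$
w_\pm=1-\frac\tau2(a_1+a_2)(b_1+b_2)+\tau^2\left(1\pm\sqrt{1+\zeta^2}\right)\Pi,\qquad p_\pm=\frac12\pm\frac{\zeta}{2\sqrt{1+\zeta^2}}. \tag{7}
$$

For a function $w(x,y)$ we define

$$
\mathcal R[w]=\frac{\det\left[e^{x_iy_j/\tau}w(x_i,y_j)\right]}{\det e^{x_iy_j/\tau}}. \tag{8}
$$

Equation (6) then becomes

$$
\big\langle(1-\tau Q_1)(1-\tau Q_2)\big\rangle_U=\sum_\pm p_\pm\mathcal R[w_\pm],\qquad \langle1-\tau Q_k\rangle_U=\mathcal R[w_k], \tag{9}
$$

with $w_k=1-\tau a_kb_k$. The second relation, obtained by sending the other frequencies to infinity, is Morozov's formula [11].

It remains to find the spectral average $Z[w]=\langle\mathcal R[w]\rangle$. The difficulty is that $x$ and $y$ are measured from levels with the same number, rather than from a fixed energy. We place $\varepsilon_n$ at the band center, where the density is unity, and integrate over the position $d$ of $\varepsilon_n'$. In the spirit of Ref. [13], we write

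$$
\sum_n\delta(\varepsilon_n)\delta(\varepsilon_n'-d)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\partial_\alpha\partial_{\alpha'}\prod_i\left[e^{i\varphi\theta(-\varepsilon_i)}+\alpha\delta(\varepsilon_i)\right]\left[e^{-i\varphi\theta(d-\varepsilon_i')}+\alpha'\delta(\varepsilon_i'-d)\right], \tag{10}
$$

taken at $\alpha=\alpha'=0$. The derivatives pin one level of each spectrum. The integral over $\varphi$ keeps the terms with equal numbers of levels below the pinned ones. The factors in Eq. (10) multiply the rows and columns of the numerator of Eq. (8), and so replace $w$ by

$$
W(x,y)=w(x,y)\left[e^{i\varphi\theta(-x)}+\alpha\delta(x)\right]\left[e^{-i\varphi\theta(-y)}+\alpha'\delta(y)\right].
$$

By the HCIZ formula, the joint density of the two spectra is proportional to

$$
\det\phi_k(\varepsilon_i)\,\det T(\varepsilon_i,\varepsilon'_j)\,\det\phi_k(\varepsilon_j'),\qquad 0\le k<M .
$$

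Here $\phi_k$ are the orthonormal oscillator functions with Gaussian factor $e^{-\varepsilon^2/4\sigma^2}$, and $T=\sum_{k\ge0}c^k\phi_k\phi_k$ is the Mehler kernel. The matrix $T(\varepsilon_i,\varepsilon_j')$ differs from $e^{x_iy_j/\tau}$ only by row and column factors. Its determinant therefore cancels the denominator of Eq. (8).

We integrate over each spectrum with the Andréief identity, $\int\det h_k(\varepsilon_i)\det\tilde h_l(\varepsilon_i)\,d^M\varepsilon=M!\det\int h_k\tilde h_l$. Dividing by the value at $W=1$, we obtain

$$
\det_{k,l<M}\left[\delta_{kl}+c^{-(k+l)/2}\iint dx\,dy\,\phi_k(x)\,T(x,y+d)\,[W(x,y)-1]\,\phi_l(y+d)\right].
$$

The Fredholm expansion of this determinant contains the functions $\phi_k$ only through the kernel

$$
\sum_{k<M}c^{-k}\phi_k(y)\phi_k(x)\ \longrightarrow\ \int_{-\pi}^{\pi}\frac{dp}{2\pi}\,e^{\tau p^2/2+ip(y-x)} .
$$

This limit follows by summation by parts. Indeed, $\sum_{k<\sigma^2p^2}\phi_k(y)\phi_k(x)\to\sin[p(y-x)]/\pi(y-x)$, and $c^{-k}\to e^{\tau p^2/2}$ at $k=\sigma^2p^2$. In the same limit $T$ becomes the heat kernel of variance $\tau$. Hence

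$$
Z[w]=\int_{-\infty}^{\infty}\mathrm{d}d\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\partial_\alpha\partial_{\alpha'}\det(1+\mathcal K)\Big|_{\alpha=\alpha'=0}, \tag{11}
$$

where $\mathcal K$ acts on the interval $(-\pi,\pi)$ with the kernel

$$
\mathcal K(p,q)=e^{\tau(p^2+q^2)/4}\iint\frac{dx\,dy}{2\pi}\,e^{-ipx+iq(y+d)}\,\frac{e^{-(x-y-d)^2/2\tau}}{\sqrt{2\pi\tau}}\,[W(x,y)-1]. \tag{12}
$$

No regularization is needed. The counting phases cancel when $x$ and $y$ have the same sign, and the heat kernel suppresses the other two quadrants. For every $w$ used in this paper, $w-1=O(x^{-2})$ along the diagonal. Thus $T(W-1)$ is absolutely integrable. Since the oscillator kernel is bounded uniformly in $M$, Hadamard's inequality allows the limit to be taken term by term.

To pass from the resolvents to $A$, we define the linear operations

$$
L_m^\eta h=\mathrm{P}\!\int\frac{d\eta}{2\pi}\,r_m(\eta)h(\eta)+\frac{r_m(0)}2\lim_{\eta\to0}[-i\eta h(\eta)],\qquad r_m=\frac1{(i\eta+E)^m}-\frac1{(i\eta-\bar E)^m}. \tag{13}
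$$

Contour integration gives $L_m^\eta(x-i\eta)^{-1}=f^m(x)$ for every real $x$. The half-residue term assigns the level at $x=0$ to the electron channel. These operations commute with the sums over levels and with the average. Indeed, the truncated integrals are bounded by a constant times $\ln(2+|x|)/(1+|x|)$, which is square summable over the spectrum, and $|U_{ij}|^2$ is doubly stochastic.

The product $SS'$ is generated by $w_0=[1+\lambda f^2(x)][1+\lambda'f^2(y)]$. Substituting Eq. (9) into Eq. (5), we arrive at

$$
\begin{aligned}
\langle gg'\rangle={}&\partial_\lambda\partial_{\lambda'}Z[w_0]\Big|_{\lambda=\lambda'=0}+\frac2\tau\,L_2^{\eta_1}L_2^{\eta_1'}\big\{1-Z[w_1]\big\}\\
&+\frac1{\tau^2}\,L_1^{\eta_1}L_1^{\eta_1'}L_1^{\eta_2}L_1^{\eta_2'}\Big\{1-Z[w_1]-Z[w_2]+\sum_\pm p_\pm Z[w_\pm]\Big\}.
\end{aligned} \tag{14}
$$

Equations (11)–(14) are our main result. They give the correlation function for any $E/\Delta$, $\bar E/\Delta$ and $\Delta B$.

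As a check, take $\eta_1=-\eta_1'=\eta\gg1$ at fixed $\pi\tau/2\eta<1$. The pinned level is then unimportant, and we may put $W=w_1$, $d=0$. To leading order,

$$
\ln Z[w_1]\simeq\operatorname{Tr}\mathcal K\simeq-\int_{-\pi}^\pi\frac{\tau\,dp}{2\eta+\tau p}=\ln\frac{2\eta-\pi\tau}{2\eta+\pi\tau}.
$$

This gives $\langle Q_1\rangle=2\pi/(2\eta+\Omega)$, which is the zero-mode diffuson. Its spectral density is the Lorentzian $\Omega/\pi[(x-y)^2+\Omega^2]$. Integrating it with $f(x)f(y)$ at $\bar E=\infty$, we find

$$
\frac{\langle\operatorname{Tr}AA'\rangle}{\langle S\rangle}\simeq\frac{2E\Omega}{\pi}\int_0^\infty\frac{d\omega\,\ln(1+\omega/E)}{\omega(\omega^2+\Omega^2)}. \tag{15}
$$

The square of Eq. (15) is the function $\Lambda(\Delta B/B_c)$. The theory of Ref. [5] thus amounts to dropping the middle term of Eq. (5) and replacing the other traces by their averages.

The dropped term controls the correlations at large fields. Write $H=\sqrt c\,H_0+\sqrt{1-c}\,V$ and $H'=\sqrt c\,H_0+\sqrt{1-c}\,V'$, with three independent Gaussian matrices. The covariance of $S$ and $S'$ is then the variance of a conditional mean, and cannot be negative. Hence

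$$
C\operatorname{var}g\ge2\langle\operatorname{Tr}A^2A'^2\rangle+\langle\operatorname{Tr}AA'\rangle^2 .
$$

For $1\ll E\ll\Omega$ and $\bar E=\infty$, the Lorentzian gives $\langle\operatorname{Tr}A^2A'^2\rangle\simeq1/(\pi\Omega E^2)$, while $\operatorname{var}g\simeq1/E^2$. To this accuracy $C\ge(2\Delta/\pi E)(B_c/\Delta B)^2$. This bound eventually exceeds $\Lambda$, which decays as $\Delta B^{-4}\ln^4\Delta B$.

At small fields the function $\Lambda$ is non-analytic, $1-\Lambda(x)\simeq(2x^2/\pi)\ln x^{-2}$. The exact correlation function has a finite curvature, which is found most easily by varying Eq. (1). With $f_i=f(x_i)$ and $D_{ij}=(f_i-f_j)/(x_i-x_j)$, we have

$$
\delta F=\sum_{i\ne j}D_{ij}u_i^*v_j\,\delta H_{ij}-\sum_{i\ne n}f_i^2\,u_i^*v_i\,(\delta H_{ii}-\delta H_{nn}).
$$

The coefficients $D_{ij}$ are singular only for levels on opposite sides of the Fermi energy, and level repulsion makes them square integrable. The first-order variation therefore gives $\langle(g-g')^2\rangle$ up to $o(\tau)$.

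We use $\langle\delta H_{ij}\delta H_{kl}\rangle=\tau\delta_{il}\delta_{jk}$. With $z_i=u_i^*v_i$ and $i\neq j$, the required Gaussian averages are

$$
\overline{|Fu_iv_j|^2}=S+f_i^2+f_j^2,\qquad\overline{F^{*2}z_iz_j}=2f_if_j,\qquad\overline{|F|^2z_iz_j^*}=f_if_j,
$$

$$
\overline{|Fz_i|^2}=S+3f_i^2,\qquad\overline{F^{*2}z_i^2}=4f_i^2 .
$$

Squaring $\delta g=2\operatorname{Re}F^*\delta F$, we obtain for any $E$

$$
\lim_{\tau\to0}\frac{1-C}{\tau}=\frac1{\operatorname{var}g}\Big\langle\sum_{i\ne j}D_{ij}^2\left[S+(f_i+f_j)^2\right]+\sum_{i\ne n}f_i^4(2S+11f_i^2)+3\Big(\sum_{i\ne n}f_i^3\Big)^2\Big\rangle. \tag{16}
$$

For $E\ll1$ the terms with $i=n$ or $j=n$ dominate. Using $\operatorname{var}g\simeq3/E^4$ and $\int(1-s^2)x^{-2}dx=2\pi^2/3$, we get $1-C\simeq8\pi^2\tau/9$.

For $E\gg1$ and $\bar E=\infty$, the sum $S\simeq1/E$ self-averages, and the right-hand side of Eq. (16) reduces to $E\langle\sum D_{ij}^2\rangle$. Pairs of empty levels contribute $1/E^2$ to this sum. We divide the pairs with $i\ge n>j$ at a separation $L$, where $1\ll L\ll E$. The distant pairs give

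$$
\int_L^\infty\frac{d\omega}{\omega^2}\int_0^\omega\frac{dx}{(x+E)^2}\simeq\frac{\ln(E/L)}{E^2}.
$$

For the close pairs $f_i\simeq1/E$. A pair enclosing $k$ other levels straddles the Fermi energy for $k+1$ values of $n$. The close pairs therefore give $I/E^2$, with

$$
I=\int_0^L\frac{d\omega}{\omega^2}\left[R_2(0,\omega)+\int_0^\omega dy\,R_3(0,y,\omega)\right]\simeq\ln(2\pi L)+\gamma-\frac76+\frac{\pi^2}9, \tag{17}
$$

where $\gamma$ is Euler's constant.

To verify Eq. (17), note that the $R_2$ term equals $\pi^2/3$. After integration over $y$, the $R_3$ term becomes

$$
\int_0^{2\pi L}dz\left[\frac1z+\frac{2(1-\cos z)}{z^3}-\frac{4\operatorname{Si}z}{z^2}+\frac{8N(z)}{z^4}\right],\qquad N=(1-\cos z)\operatorname{Si}z-\sin z\operatorname{Cin}z,
$$

where $\operatorname{Cin}z=\int_0^z(1-\cos t)\,dt/t$. With a lower cutoff $\epsilon\to0$ and $\ell=\gamma+\ln\epsilon$, the four terms give

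$$
\ln(2\pi L)+\gamma-\ell,\qquad \tfrac32-\ell,\qquad 4\ell-8,\qquad \tfrac{16}3-\tfrac{2\pi^2}9-2\ell .
$$

The last value follows from three integrations by parts, using $N'''+N'=z^{-1}\sin z+[(1-\cos z)/z]'$ and $\int_0^\infty N'dz/z=\pi^2/6$.

Counting both orders of each pair and using Eq. (4), we find

$$
1-C(\Delta B)\simeq\frac2\pi\left(\frac{\Delta B}{B_c}\right)^2\left[\ln\frac{2\pi E}{\Delta}+\gamma-\frac23+\frac{\pi^2}9\right],\qquad \Delta B\ll B_c\sqrt{\frac\Delta E}. \tag{18}
$$

The error in the bracket vanishes as $\Delta/E\to0$. Thus the logarithm of Ref. [5] saturates at the field that shifts a level by one spacing.

Let us now consider the vicinity of the peak, where only level $n$ matters. Here we need the distribution of the overlap $\rho=|U_{nn}|^2$. It can be found by passing to a minor, as in Ref. [17].

Delete row and column $n$ from $UYU^\dagger$, and let $\mu_1,\dots,\mu_{M-1}$ be the eigenvalues of the remaining matrix. Under the Haar measure they interlace the $y_j$, their density is proportional to their Vandermonde determinant [18], and the eigenvectors of the minor are again Haar distributed. Since $x_n=0$, the weight $\exp(\operatorname{Tr}XUYU^\dagger/\tau)$ depends on the minor only. The HCIZ integral over its eigenvectors cancels the Vandermonde determinant, leaving a density proportional to $\det[e^{x_i\mu_k/\tau}]_{i\ne n}$. The residue of the $nn$ element of the resolvent at $y_n=0$ gives

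$$
\rho=\prod_k|\mu_k|\Big/\prod_{j\ne n}|y_j| .
$$

To average $\rho^\nu$, with $\nu\ge0$, we integrate each column of the determinant over its interlacing interval. Adding the columns successively outward from the origin turns these intervals into $(0,y_j)$. After the substitution $\mu=ty_j$, and normalization at $\nu=0$, we have

$$
\langle\rho^\nu\rangle_U=\frac{\det_{i,j\ne n}\left[\kappa_{ij}\int_0^1dt\,t^\nu e^{\kappa_{ij}t}\right]}{\det_{i,j\ne n}\left[e^{\kappa_{ij}}-1\right]},\qquad\kappa_{ij}=\frac{x_iy_j}\tau. \tag{19}
$$

The denominator equals that of Eq. (8), as is seen by subtracting row $n$ of the latter from its other rows. Therefore

$$
\langle\rho^\nu\rangle=Z[w^{(\nu)}],\qquad w^{(\nu)}(x,y)=\frac{xy}\tau\int_0^1dt\,t^\nu e^{-(1-t)xy/\tau}. \tag{20}
$$

The value at the origin, which enters the $\alpha\alpha'$ term of $W$, is defined separately as $w^{(\nu)}(0,0)=1$. Equation (20) determines the entire distribution of the overlap.

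At fixed $U$, the intensities $\xi_l=|u_n|^2$ and $\xi_r=|v_n|^2$ are independent and exponentially distributed. By the Hille-Hardy formula, their Laguerre polynomials $\mathsf L_j$ at the two fields obey $\overline{\mathsf L_j(\xi)\mathsf L_k(\xi')}=\delta_{jk}\rho^j$. Any function $h=\sum h_{jk}\mathsf L_j(\xi_l)\mathsf L_k(\xi_r)$ thus has covariance $\sum_{j+k\ge1}h_{jk}^2\langle\rho^{j+k}\rangle$. For $h=\xi_l$ this is the relation between width and overlap correlators found in Ref. [2]. For cotunneling at $E\ll\Delta$ we have $h=\xi_l\xi_r$, and $C=(2\langle\rho\rangle+\langle\rho^2\rangle)/3$.

The height of a thermally broadened peak with $G_l=G_r$ is proportional to [19]

$$
h=\frac{\xi_l\xi_r}{\xi_l+\xi_r}=\int_0^\infty dz\,\xi_l\xi_r\,e^{-z(\xi_l+\xi_r)} .
$$

With $m=j+k$, its coefficients are

$$
h_{jk}=\int_0^\infty dz\,\frac{z^{m-2}(z-j)(z-k)}{(1+z)^{m+4}}=\frac{4(m-2)!}{(m+3)!}\,[6jk-m(m-1)],\qquad m\ge2,
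$$

and $h_{10}=h_{01}=-1/6$. The squares of the brackets at fixed $m$ sum to $(m+3)!/[5(m-2)!]$, and $\operatorname{var}h=4/45$. Hence

$$
C_{\rm peak}(\Delta B)=\frac58\,Z[w^{(1)}]+36\sum_{m=2}^\infty\frac{(m-2)!}{(m+3)!}\,Z[w^{(m)}]. \tag{21}
$$

This is the function that the squared Lorentzian approximates. The series converges uniformly in the field, since $0\le\rho\le1$. At small $\tau$ we have $1-\langle\rho^m\rangle\simeq2\pi^2m\tau/3$, which gives $C_{\rm peak}\simeq1-\pi^2\tau$ in the regime treated perturbatively in Ref. [3].

We turn finally to the distribution function $P(g)$. In the pure ensembles the terms of Eq. (1) are independent at a fixed spectrum. Gaussian integration over $u_q$ and $v_q$ gives

$$
\chi_\beta(k)\equiv\langle e^{i\beta k\operatorname{Re}F}\rangle=\Big\langle\prod_q(1+k^2f_q^2)^{-\beta/2}\Big\rangle .
$$

Separating the pinned level and expanding the product, we obtain

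$$
\chi_\beta(k)=\left(1+\frac{k^2}{E^2}\right)^{-\beta/2}\sum_{m=0}^\infty\frac1{m!}\int d^mx\,R_{m+1}(0,x_1,\dots,x_m)\prod_{i=1}^m\left[(1+k^2f_i^2)^{-\beta/2}-1\right]. \tag{22}
$$

For $\beta=2$ the series is a Fredholm determinant on the real line,

$$
\chi_2(k)=\frac{E^2}{E^2+k^2}\det\left[1-\frac{k^2f^2}{1+k^2f^2}K\right],\qquad K(x,y)=s(x-y)-s(x)s(y). \tag{23}
$$

The amplitude is real for $\beta=1$ and has a uniformly distributed phase for $\beta=2$. Fourier inversion therefore yields, for any $E/\Delta$,

$$
P_1(g)=\frac1{\pi\sqrt g}\int_0^\infty dk\,\cos(k\sqrt g)\,\chi_1(k),\qquad P_2(g)=2\int_0^\infty k\,dk\,J_0(2k\sqrt g)\,\chi_2(k). \tag{24}
$$

The Porter-Thomas law results if the product is replaced by $e^{-\beta k^2\langle g\rangle/2}$. This is justified for $E\gg1$ and $g\sim\langle g\rangle$, but not in the tail.

For $\beta=2$, at fixed $v$ and spectrum, $g$ is exponentially distributed with mean $\Sigma=|v_n|^2/E^2+\tilde\Sigma$, where $\tilde\Sigma=\sum_{q\ne n}f_q^2|v_q|^2$. The density of $\Sigma$ is

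$$
E^2e^{-E^2\Sigma}\,\big\langle e^{E^2\tilde\Sigma}\,\theta(\Sigma-\tilde\Sigma)\big\rangle .
$$

As $\Sigma\to\infty$, the last factor increases monotonically to a constant $\mathcal A$. Integrating this density with $e^{-g/\Sigma}/\Sigma$, we find

$$
P_2(g)\simeq2\mathcal AE^2K_0(2E\sqrt g)\quad(g\to\infty),\qquad\mathcal A=\det\left[1+\frac{E^2f^2}{1-E^2f^2}K\right], \tag{25}
$$

where $K_0$ is the Macdonald function. The constant $\mathcal A$ is finite because $K(x,x)\propto x^2$ compensates the pole at $x=0$. For every $E$, the tail is exponential in $\sqrt G$ rather than in $G$.

For $E\gg1$ the whole crossover to this tail can be found explicitly. At $|t|<E$ we have

$$
\langle e^{\beta t\operatorname{Re}F}\rangle=\Big\langle\exp\Big[\frac\beta2\sum_q\Phi(x_q)\Big]\Big\rangle,\qquad\Phi=-\ln(1-t^2f^2).
$$

At fixed $t/E$ and $\bar E/E$, $\Phi$ is a bounded, integrable function of $x/E$. For $\beta=2$, the first Szegő limit theorem [20] states that $\ln\det[1+(e^\Phi-1)s]=\int\Phi\,dx+o(E)$.

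For $\beta=1$ we use the fact that every second level of two superposed orthogonal spectra forms a unitary spectrum [21]. The sum of $\Phi$ over both orthogonal spectra is then twice its sum over the unitary one, up to the total variation of $\Phi$, which is of order unity. The logarithm of the average is therefore half of that for $\beta=2$.

In both ensembles, pinning a level shifts the origin by about one spacing and does not affect the order $E$. Thus

$$
\ln\langle e^{\beta t\operatorname{Re}F}\rangle=\frac\beta2\left[E\,\Psi(t/E)+\bar E\,\Psi(t/\bar E)\right]+o(E), \tag{26}
$$

with $\Psi(a)=(1+a)\ln(1+a)+(1-a)\ln(1-a)$.

The derivative $\Psi'=2\operatorname{artanh}a$ diverges at $|a|=1$. By the Gärtner-Ellis theorem [22], the Legendre transform of Eq. (26) then gives the logarithm of the probability for every $g>0$. The extremum lies at $t=E\tanh\sqrt g$ for $\bar E=\infty$, and at $t=E\tanh(\sqrt g/2)$ for $\bar E=E$. The result is

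$$
\ln\int_g^\infty P_\beta(g')\,dg'\simeq-\frac{\beta E}{\Delta}\times\begin{cases}\ln\cosh\sqrt g,&\Delta\ll E\ll E_c,\\ 2\ln\cosh(\sqrt g/2),&\Delta\ll E=E_c.\end{cases} \tag{27}
$$

For $g\ll1$ this reproduces the Porter-Thomas exponent $-\beta G/2\langle G\rangle$. For $g\gg1$ it matches Eq. (25). The change occurs at $G/\langle G\rangle\sim E/\Delta$.

The cotunneling results require the temperature and the level widths to be small compared with both $E$ and $\Delta$, and $G\ll e^2/h$. The energies $E_c$ and $\Omega$ must lie below $E_T$; when the hole channel is negligible, $E$ replaces $E_c$ in this condition. Equation (21) applies at temperatures between the level width and $\Delta$. In the experiment of Ref. [10] the temperature and the widths were comparable to $\Delta$, so we make no quantitative comparison with it.

The determinants have not been evaluated numerically here. The exact correlation functions are derived for the unitary ensemble only. In the crossover between the two ensembles we have obtained only the mean conductance at finite $E/\Delta$, and the distribution there is still known only in the limit of Ref. [5].

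In conclusion, we have removed the restriction $E\gg\Delta$ from the theory of cotunneling fluctuations, for the correlation function in the unitary ensemble and for the distribution in both pure ensembles. One Fredholm determinant describes the field correlations of both the valleys and the peaks. Even deep in the valley, the level spacing controls the curvature of the correlation function, its large-field decay, and the tail of the distribution.

---

[1] R. A. Jalabert, A. D. Stone, and Y. Alhassid, Phys. Rev. Lett. **68**, 3468 (1992).

[2] Y. Alhassid and H. Attias, Phys. Rev. Lett. **76**, 1711 (1996); arXiv:cond-mat/9608063.

[3] H. Bruus, C. H. Lewenkopf, and E. R. Mucciolo, Phys. Rev. B **53**, 9968 (1996).

[4] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **65**, 2446 (1990).

[5] I. L. Aleiner and L. I. Glazman, Phys. Rev. Lett. **77**, 2057 (1996).

[6] I. L. Aleiner, P. W. Brouwer, and L. I. Glazman, Phys. Rep. **358**, 309 (2002).

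[7] R. Baltin and Y. Gefen, Phys. Rev. B **61**, 10247 (2000).

[8] Y. Ahmadian and I. L. Aleiner, arXiv:cond-mat/0511346.

[9] L. I. Glazman and M. Pustilnik, arXiv:cond-mat/0501007.

[10] S. M. Cronenwett, S. R. Patel, C. M. Marcus, K. Campman, and A. C. Gossard, Phys. Rev. Lett. **79**, 2312 (1997).

[11] A. Morozov, Mod. Phys. Lett. A **7**, 3503 (1992); M. Bertola and B. Eynard, J. Phys. A **36**, 7733 (2003).

[12] B. Eynard and A. Prats Ferrer, Commun. Math. Phys. **264**, 115 (2006); arXiv:hep-th/0502041.

[13] I. E. Smolyarenko and B. D. Simons, Phys. Rev. E **67**, 025202 (2003); arXiv:cond-mat/0303475.

[14] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[15] A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983).

[16] P. Bourgade and G. Dubach, arXiv:1801.01219.

[17] S. L. Shatashvili, Commun. Math. Phys. **154**, 421 (1993).

[18] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001).

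[19] C. W. J. Beenakker, Phys. Rev. B **44**, 1646 (1991).

[20] M. Kac, W. L. Murdock, and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

[21] P. J. Forrester and E. M. Rains, in *Random Matrix Models and Their Applications*, edited by P. Bleher and A. Its (Cambridge University Press, 2001), p. 171.

[22] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Sec. 2.3.
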